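\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{times,amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ba{\begin{eqnarray}}
\def\ea{\end{eqnarray}}
\def\la{\langle}
\def\ra{\rangle}
\def\Z{\mathbb{Z}}

\begin{document}

\title{Optimal and Deterministic Entanglement Distribution by Separable States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any number of distant labs with no prior entanglement can obtain an exact GHZ state with certainty, when one lab sends each of the others a four-level particle which stays separable from the labs and from the other particles. With two-level particles certainty is impossible, but the success probability for three labs can be raised from the known $\frac17$ to $\frac14$. For two labs we find the optimum: a separable $d$-level particle can deliver a $d$-level Bell state with probability $\frac12$ for every $d$, and no protocol does better. The previous value was $\frac{1}{2d-1}$. A particle with $D\geq d$ levels achieves $1-\frac{d-1}{D}$, so separable particles asymptotically distribute one ebit per qubit.
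\end{abstract}

\pacs{03.67.Bg, 03.67.Mn}

\maketitle

{\bf Introduction\ } Teleportation \cite{tel} and many other tasks in a quantum network consume entanglement between distant labs. Local operations and classical communication (LOCC) cannot supply it, so some particle has to travel. Cubitt, Verstraete, D\"ur and Cirac discovered that this particle, the ancilla, need not itself be entangled with the labs \cite{EDSS}. Their qubit protocol gives a Bell state with probability $\frac13$, and its deterministic variant gives a mixed entangled state. The effect was extended to Gaussian states \cite{mista} and Bell-diagonal states \cite{kay}, and was observed in experiments \cite{exp}. The entanglement gain was shown to be bounded by discord \cite{discord}. Park and Lee proved that the yield $\frac13$ is maximal within a family of three-qubit states processed as in the original protocol \cite{park}.\\

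The work closest to ours is that of Karimipour, Memarzadeh and Bordbar \cite{KMB}. They distribute a $d$-level Bell state with one $d$-level ancilla and probability $\frac{1}{2d-1}$, and an $N$-party GHZ state with $N-1$ qubit ancillas and probability $\frac{1}{2^N-1}$. Later studies have dealt with noise and imperfect gates \cite{noise}, with photonic architectures \cite{zalm}, and with networks in which initially uncorrelated ancillas produce mixed multi-partite entangled states \cite{laneve}. To our knowledge the probabilities of \cite{EDSS,KMB} are still the best ones for exact Bell and GHZ states.\\

This leaves several basic questions. What is the largest success probability that a separable ancilla allows? Must it decrease with $d$? Can such ancillas carry as much entanglement per qubit as entangled ones? Is a chance of failure unavoidable? In this letter we first show that the optimum for a $d$-level ancilla is exactly $\frac12$. We then show that a few extra qubits make failure unlikely and that doubling the number of qubits removes it. Finally we turn to GHZ states. The separability requirements are those of \cite{EDSS,KMB}. The gains are paid for with larger local systems and two-way classical communication.\\

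{\bf Notations and conventions:}
\begin{itemize}
\item Alice holds $A$, Bob holds $B$, and the ancilla $C$ has $D$ levels. Kets are written in the order $ABC$ and need not be normalized. We put $\pi(v)=|v\ra\la v|$. The target is $|\Phi_d\ra=\frac{1}{\sqrt d}\sum_{l=0}^{d-1}|l,l\ra$ with $d\geq2$. By $P$ we denote the probability that the parties obtain the target exactly and know that they have. The string $e_l$ has a single $1$ at position $l$, and the CNOT operation is $C_{XY}|i,j\ra_{XY}=|i,i+j\ra$.

\item Following \cite{KMB}, $\rho^{(0)}$ is the initial state, $\rho^{(1)}$ the state while the ancilla travels, and $\rho^{(2)}$ the state after Bob has acted on it. The first must be fully separable between the two labs and the ancilla, and the ancilla must be separable from the labs in all three. The random labels used to prepare a mixture are not kept.

\item We call $\rho^{(1)}$ {\it admissible} if it is separable in both partitions $AC|B$ and $AB|C$. This is necessary for a protocol, and it is also sufficient. Indeed the parties can prepare an admissible state by LOCC with a spare register of Alice in place of $C$, while the ancilla is in $|0\ra$. Alice swaps this register with the ancilla, and on arrival Bob swaps the ancilla with a blank register. The ancilla is then in $|0\ra$ in both $\rho^{(0)}$ and $\rho^{(2)}$. We keep the name $C$ for Bob's new register.

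\item We use two elementary identities. The first is the phase averaging of \cite{EDSS,KMB}. If vectors $|v_j\ra$ carry {\it charges} $q_j\in\Z_K^m$ and $\omega=e^{2\pi i/K}$, then
\be\label{mix}
\frac{1}{K^m}\sum_{k\in\Z_K^m}\pi\Big(\sum_j\omega^{k\cdot q_j}v_j\Big)=\sum_q\pi\Big(\sum_{j:\,q_j=q}v_j\Big).
\ee
The second is familiar from the study of low-rank separable states \cite{lowrank}. Let $T_l$ be commuting permutations of an orthonormal set $\{|z\ra_{AB}\}$. On its span they are commuting unitaries, with a common orthonormal eigenbasis $T_l|v\ra=\lambda_l(v)|v\ra$. Hence
\ba\label{shift}
&&\sum_z\pi\Big(\sum_lT_l|z\ra\otimes|l\ra_C\Big)=\sum_{l,j}T_lT_j^\dagger\otimes|l\ra\la j|\nonumber\\
&&\qquad=\sum_v\pi(v)\otimes\pi\Big(\sum_l\lambda_l(v)|l\ra\Big),
\ea
which is separable in $AB|C$.
\end{itemize}

{\bf Distribution of Bell states with a $d$-level ancilla\ }
The state of \cite{KMB} contains one useful vector. For each unit of its weight, $d-1$ units of product states are needed to make $B$ separable, and another $d-1$ units to make $C$ separable. We instead mix many useful vectors. They will have the form (\ref{shift}), so that $C$ is separable at no cost, and they will share the product states which make $B$ separable.\\

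Let $D=d$. Alice has $2d$ qubits with basis $|a\ra$, where $a=(a_{l,s})$, $l=0,\dots,d-1$ and $s=0,1$. Let $f_{l,s}$ be the string with a single $1$ at position $(l,s)$. A string $x\in\{0,1\}^d$ selects one bit from each of her $d$ pairs, and we write
\be
a[x]=(a_{0,x_0},a_{1,x_1},\dots,a_{d-1,x_{d-1}}).
\ee
Bob also has $2d$ qubits, with basis $|x,y\ra$, $x,y\in\{0,1\}^d$. For $u\in\{0,1\}^{2d}$ and $k\in\Z_4^d$ consider
\ba\label{prod}
|\alpha\ra_{AC}&=&\sum_l\big(i^{-k_l}|u\oplus f_{l,0}\ra+i^{k_l}|u\oplus f_{l,1}\ra\big)|l\ra,\nonumber\\
|\beta\ra_B&=&\sum_x i^{k\cdot x}\,|x,u[x]\ra.
\ea
We take $\rho^{(1)}$ to be the uniform mixture of the states $|\alpha\ra|\beta\ra$ over $u$ and $k$. It is separable in $AC|B$ by construction.\\

To compute it, note that $|\alpha\ra|\beta\ra$ is a sum of the terms
\be
|u;x,l,s\ra:=|u\oplus f_{l,s}\ra_A\,|x,u[x]\ra_B\,|l\ra_C
\ee
with phases $i^{k\cdot q}$, where $q=x+(2s-1)e_l\in\Z_4^d$. For fixed $u$ there are two cases.\\

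i) If $s\ne x_l$, the charge is the binary string $t=x\oplus e_l$, and $s=t_l$. Every binary string $t$ arises in this way exactly once for each $l$.\\

ii) If $s=x_l$, the charge has the entry $-1$ (for $s=0$) or $2$ (for $s=1$) at position $l$, and is binary elsewhere. It therefore determines $l$, $s$ and $x$, and belongs to no other term.\\

Equation (\ref{mix}) now gives
\be\label{rho1}
\rho^{(1)}=\frac{1}{2d\,8^d}\Big[\sum_{u,t}\pi(G_{u,t})+\sum_{u,x,l}\pi\big(|u;x,l,x_l\ra\big)\Big],
\ee
where
\be\label{G}
|G_{u,t}\ra=\sum_l|u\oplus f_{l,t_l}\ra\,|t\oplus e_l,u[t\oplus e_l]\ra\,|l\ra .
\ee
Each of the two sums in (\ref{rho1}) has trace $d\,8^d$, and so carries half of the weight.\\

We next check the partition $AB|C$. The second sum consists of product states. For the first, label the orthonormal vectors $|a\ra_A|x,a[x]\ra_B$ by $z=(a,x)$ and define
\be
T_l:\ (a,x)\longmapsto(a\oplus f_{l,x_l},\ x\oplus e_l).
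\ee
Each $T_l$ is a permutation of the labels. It reads and changes only the bits $a_{l,0}$, $a_{l,1}$ and $x_l$, so different $T_l$ commute. The string $t\oplus e_l$ does not select the position $(l,t_l)$, and hence $(u\oplus f_{l,t_l})[t\oplus e_l]=u[t\oplus e_l]$. This means that $|G_{u,t}\ra=\sum_lT_l|z\ra\otimes|l\ra$ with $z=(u,t)$. By (\ref{shift}) the first sum is separable in $AB|C$, and $\rho^{(1)}$ is admissible.\\

Once Bob has $C$, the parties must find out which vector $|G_{u,t}\ra$ they hold without learning $l$. This takes three messages.\\

1) Controlled by the value $l$ of $C$, Bob flips $x_l$. He then measures the register $x$ and announces the result $t$. On $|G_{u,t}\ra$ the result is $t$ in every term. On a product term $|u;x,l,x_l\ra$ it is $t=x\oplus e_l$.\\

2) Let $\bar t$ be the complement of $t$. Alice measures the $d$ qubits $a[\bar t\,]$, with result $r$. Of the other $d$ qubits $a[t]$ she measures only the total parity. She announces both results. On $|G_{u,t}\ra$ we have $r=u[\bar t\,]$ and $a[t]=p\oplus e_l$, where $p:=u[t]$. The parity of $p\oplus e_l$ does not depend on $l$, so the superposition survives, and Bob learns the parity $\epsilon$ of $p$. The remaining qubits of Alice, the register $y$ and $C$ are in the state
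\be\label{mid}
\sum_l|p\oplus e_l\ra\,|p_0,\dots,p_{l-1},r_l,p_{l+1},\dots,p_{d-1}\ra\,|l\ra .
\ee

3) Bob measures the single bit $y_l\oplus r_l$, where $l$ is the value of $C$. This is a two-outcome measurement on $y$ and $C$. On (\ref{mid}) the result is $0$ with certainty. On a product term we have $\bar t_l=x_l$, so $r_l=u_{l,x_l}\oplus1=y_l\oplus1$. The result is then $1$, and Bob declares failure. After the result $0$ he applies, controlled by $l$, the permutation
\be
y_l\longmapsto y_l\oplus r_l\oplus\epsilon\oplus\bigoplus_{j\ne l}y_j ,
\ee
which makes $y=p$ in every term of (\ref{mid}). He measures $y$ and announces $p$.\\

The parties are left with $\sum_l|p\oplus e_l\ra|l\ra$ for a known $p$, and Alice relabels her basis to obtain $|\Phi_d\ra$. They succeed exactly on the first sum in (\ref{rho1}). Therefore
\be\label{half}
P=\frac12\qquad\mbox{for every }d.
\ee

{\it Example 1- a qubit ancilla}: For $d=2$ there is a smaller solution in which $A$ and $B$ are qutrits. With $n\in\Z_3$ take
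\ba
\rho^{(1)}&=&\frac1{12}\sum_n\Big[\pi\big(|n,n,0\ra+|n+1,n+1,1\ra\big)\nonumber\\
&&+\,\pi\big(|n,n+1,0\ra\big)+\pi\big(|n+1,n,1\ra\big)\Big].
\ea
By (\ref{mix}) with $K=3$, this is a mixture of the states $(|n,0\ra+\omega^{-k}|n+1,1\ra)_{AC}(|n\ra+\omega^k|n+1\ra)_B$. It is separable in $AB|C$ by (\ref{shift}), with $T_0$ the identity and $T_1|n,n\ra=|n+1,n+1\ra$. Writing $|a,b,c\ra$ for the basis, Bob measures $s=b-c$ modulo $3$, and Alice tests whether $a-s=2$. This holds on all the product terms and on none of the entangled ones. They obtain a Bell state with probability $\frac12$, compared with $\frac13$ in \cite{EDSS,park}.\\

{\bf Optimality of the success probability\ }
We now bound all protocols, with no restriction on the sizes of $A$ and $B$ or on the number of rounds of classical communication. The method is the standard one of dominating a state by a multiple of a separable state \cite{robust}. Here we build that state from the two separability conditions together.\\

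Let $\rho$ be admissible and put $\sigma=({\rm Tr}_C\,\rho)\otimes I_C$. Since $\rho$ is a mixture of states $\tau_{AB}\otimes\tau_C$, and $\tau_C\leq I_C$, we have the reduction inequality \cite{reduction}
\be\label{red}
\rho\leq\sigma .
\ee
Next consider the channel on $C$ given by
\be
X\longmapsto D\int dn\,\la n|X|n\ra\,|n\ra\la n|=\frac{X+({\rm Tr}X)\,I}{D+1},
\ee
where $dn$ is the uniform probability measure on unit vectors. It measures $C$ and prepares a new state, so it makes every state of $AC$ separable. Since $\rho$ is also a mixture of states $\tau_{AC}\otimes\tau_B$, its image $(\rho+\sigma)/(D+1)$ is fully separable.\\

Let $\Lambda$ be any LOCC channel between $A$ and $BC$ whose output is a pair of $d$-level systems, and put $F(X)=\la\Phi_d|\Lambda(X)|\Phi_d\ra$. This functional is linear and positive. On a separable state it is at most $\frac1d$, because $\Lambda$ preserves separability and a product state has fidelity at most $\frac1d$ with $|\Phi_d\ra$. Using (\ref{red}) we find
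\be\label{fid}
F(\rho)\leq\frac12F(\rho+\sigma)\leq\frac{D+1}{2d}.
\ee
Given a protocol with success probability $P$, let the parties output $|0,0\ra$ whenever it fails. This defines a channel with $F(\rho)=P+\frac{1-P}{d}$, and (\ref{fid}) becomes
\be\label{bound}
P\leq\frac{D-1}{2(d-1)} .
\ee
For $D=d$ the right hand side is $\frac12$. Together with (\ref{half}) this proves that {\it the largest probability of distributing a $d$-level Bell state with a separable $d$-level ancilla is exactly $\frac12$.} The same protocol attains the largest possible average fidelity, $\frac{d+1}{2d}$.\\

{\bf Distribution of Bell states with larger ancillas\ }
By (\ref{bound}), going beyond $\frac12$ requires $D>d$. We first show that a modest excess makes failure rare. Let $D\geq d$, and let Alice and Bob each have $D$ qutrits. For $S\subset\{0,\dots,D-1\}$ put $e_S=\sum_{l\in S}e_l$. With $\omega=e^{2\pi i/3}$, mix uniformly over $n,k\in\Z_3^D$ the products of
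\ba
|\alpha\ra_{AC}&=&\sum_{l=0}^{D-1}\omega^{-k_l}|n+e_l\ra|l\ra,\nonumber\\
|\beta\ra_B&=&\sum_{|S|=D-d+1}\omega^{k\cdot e_S}|n+e_S\ra .
\ea
The term $(S,l)$ has charge $e_S-e_l$. If $l\in S$ this equals $e_R$, where $R=S\setminus\{l\}$ has $D-d$ elements. If $l\notin S$ it has a single entry $-1$ and determines $(S,l)$. By (\ref{mix}),
\be\label{rhoD}
\rho^{(1)}\propto\sum_{n,R}\pi(H_{n,R})+\sum_{n,S}\sum_{l\notin S}\pi\big(|n+e_l,n+e_S,l\ra\big),
\ee
where
\be
|H_{n,R}\ra=\sum_{l\notin R}|n+e_l,\ n+e_R+e_l,\ l\ra .
\ee
The weight of the first sum is the fraction of pairs $(S,l)$ with $l\in S$, namely $\frac{D-d+1}{D}$. For each $R$, equation (\ref{shift}) applies to the vectors $|n,n+e_R\ra$ and the shifts $n\mapsto n+e_l$, $l\notin R$. Thus (\ref{rhoD}) is admissible.\\

Controlled by $C$, Bob subtracts $e_l$ from $B$. He measures $B$ and announces the result $s=n+e_S-e_l$, which is $n+e_R$ in every term of $|H_{n,R}\ra$. Alice subtracts $s$ from $A$. Her string becomes $e_l-e_R$ in $|H_{n,R}\ra$, and $2e_l-e_S=-e_l-e_S$ in a product term. She now tests each qutrit for the value $-1$, without distinguishing $0$ from $1$. On a product term she finds $D-d+2$ such qutrits and declares failure. On $|H_{n,R}\ra$ she finds the $D-d$ qutrits of $R$, and the state $\sum_{l\notin R}|e_l-e_R\ra|l\ra$ is undisturbed. Once she announces $R$, it can be relabelled to $|\Phi_d\ra$. Therefore
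\be\label{large}
P=1-\frac{d-1}{D}.
\ee

{\it Example 2- many ebits}: Take $d=2^m$ and $D=2^{m+j}$. An ancilla of $m+j$ qubits, separable from the labs, delivers $m$ perfect ebits with failure probability below $2^{-j}$, however large $m$ is. The rate thus tends to one ebit per transmitted qubit, and by (\ref{fid}) no higher rate is possible. Repeating the protocol of \cite{EDSS} gives the rate $\frac13$.\\

We now remove failure altogether. Let $A$, $B$ and $C$ be four-level systems, with all labels in $\Z_4$. No spare registers are needed here. The initial state $\rho^{(0)}$ is the uniform mixture of the sixteen product states
\be
\frac{1}{\sqrt8}\,|b\ra_A\otimes\big(|b\ra+i^k|b+1\ra\big)_B\otimes\sum_{c}i^{-kc}|c\ra_C ,
\ee
with $b,k\in\Z_4$. Alice applies $C_{CA}$. For fixed $b$, the terms of charge $-c$ are then $|b+c,b,c\ra$ and $|b+c+1,b+1,c+1\ra$, so that
\be\label{det}
\rho^{(1)}=\frac1{32}\sum_{b,c}\pi\big(|b+c,b,c\ra+|b+c+1,b+1,c+1\ra\big).
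\ee
Alice has not touched $B$, so this state is separable in $AC|B$. As in \cite{EDSS,KMB}, symmetry under $B\leftrightarrow C$ then gives separability in $AB|C$. The difference is that (\ref{det}) has this symmetry as it stands, and contains no product terms.\\

Bob applies $C_{BC}^{-1}$. With $s=c-b$ the result is
\be
\rho^{(2)}=\frac1{32}\sum_{b,s}\pi\big(|2b+s,b\ra+|2b+s+1,b+1\ra\big)\otimes|s\ra\la s|,
\ee
in which the ancilla is again separable. Bob measures $s$ and announces it, and Alice subtracts it from $A$. Write $b=2h+r$ with $h,r\in\{0,1\}$. Since $2b=2r$ in $\Z_4$, they now share
\be
\sum_{j=0,1}|2r+j\ra_A\,|2h+r+j\ra_B
\ee
for some unknown $h$ and $r$. Alice measures her high bit, which is $r$ in both terms, and announces it. Bob subtracts $r$ from $B$. In binary notation the state is now $\sum_j|r,j\ra_A|h,j\ra_B$. The two low bits are in the state $|\Phi_2\ra$ for all $b$ and $s$, and so
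\be\label{one}
P=1\qquad\mbox{for }d=2,\ D=4 .
\ee
Running $m=\lceil\log_2d\,\rceil$ copies gives $m$ ebits, through which Alice can teleport half of $|\Phi_d\ra$. Hence $D=4^m$ suffices for certainty in any dimension, while (\ref{bound}) shows that $D\geq2d-1$ is necessary.\\

{\bf Distribution of GHZ states\ }
Now let Alice send one ancilla $C_i$ to each of $N-1$ receivers $B_i$. She runs one of the above protocols independently on each link, so that
\be\label{links}
\rho^{(1)}=\bigotimes_{i=1}^{N-1}\rho^{(1)}_{A_iB_iC_i},
\ee
with all the $A_i$ in her lab. Expanding every factor in its $A_iC_i|B_i$ decomposition shows that the $N$ labs are fully separable before the ancillas leave. Expanding every factor in its $A_iB_i|C_i$ decomposition shows that the state is separable in the partition $C_1|\cdots|C_{N-1}|\mbox{labs}$. The same argument applies at the other stages, in whatever order the receivers act. These are the conditions imposed in \cite{KMB}.\\

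If all links succeed, Alice prepares $\frac1{\sqrt d}\sum_l|l\ra^{\otimes N}$ locally and teleports one share to each receiver \cite{tel}. This step is standard and does not involve the ancillas. With the links of \cite{EDSS} it would give only $3^{-(N-1)}$, less than the probability found in \cite{KMB}. With (\ref{half}), (\ref{large}) and (\ref{one}) it gives
\be\label{ghz}
P=\left\{\begin{array}{ll}
2^{-(N-1)},& D=d,\\[1mm]
\big(1-\frac{d-1}{D}\big)^{N-1},\quad& D\geq d,\\[1mm]
1,& D=4^{\lceil\log_2d\rceil}.
\end{array}\right.
\ee
Alice can teleport any state, so the same probabilities hold for every state of $N$ qudits, including the W and cluster states asked about in \cite{KMB}.\\

The bound (\ref{bound}) also applies to every GHZ protocol in which each receiver gets one $D$-level ancilla, whether or not it has the product form (\ref{links}). To see this, single out one receiver and his ancilla, and give all other systems to Alice. The resulting three-part state is admissible, and a GHZ state is locally equivalent to $|\Phi_d\ra$ between the two sides.\\

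{\it Example 3- GHZ states of qubits}: For three labs and two qubit ancillas, (\ref{ghz}) gives $P=\frac14$ in place of $\frac17$. With two qubits per receiver it gives $P=1$ for every $N$, whereas two attempts per link with the protocol of \cite{EDSS} give $(\frac59)^{N-1}$. A receiver who gets only one qubit forces $P\leq\frac12$. Thus {\it two separable qubits per receiver are necessary and sufficient to distribute a GHZ state with certainty.}\\

To conclude, keeping a $d$-level ancilla separable costs exactly a factor of two in the probability of delivering a $d$-level Bell state. The loss becomes arbitrarily small with a number of extra qubits that does not depend on $d$, and it disappears when the number of qubits is doubled. We have not determined the optimum for $N\geq3$ labs with $d$-level ancillas, which lies between $2^{-(N-1)}$ and $\frac12$. The smallest ancilla that gives certainty is also open; for one ebit it has either three or four levels. Finally, the protocols (\ref{rho1}) and (\ref{rhoD}) use $2d$ qubits and $D$ qutrits per lab, and it would be useful to know how far these numbers can be reduced.

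\end{document}
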